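\documentclass[a4paper,fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\W}{\mathbb{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{\textbf{Polygons for classifying exact solutions of nonlinear differential equations of arbitrary order}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Autonomous equations of order $n\ge3$ with the leading terms $y^{(n)}$ and $y^{m+1}$ are studied. It is proved that every irreducible first-order simplest equation has degree at most $5n$ in the derivative, and that every meromorphic solution is elliptic or degenerate elliptic. Neither a first integral nor finiteness of the set of local series is assumed. For the equations $P(d/dz)\,y=y^{m+1}$, all solutions that obey a first-order simplest equation are reduced to three normal forms with one pole per period. They are listed completely for integer $m\ge n-1$, for real $m>n$, and for irrational $m>0$. The results are applied to the generalized Kuramoto--Sivashinsky equation and to a fifth-order evolution equation.
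\end{abstract}

\section{Introduction}

Most known travelling waves of nonintegrable models satisfy, besides the original equation, an equation of the first order
\begin{equation}\label{simplest}
E(y,y')=0,
\end{equation}
where $E$ is an irreducible polynomial with constant coefficients. We call \eqref{simplest} a \emph{simplest equation}. Following \cite{Demina20}, a nonconstant solution that satisfies such an equation is called \emph{algebraically invariant}. Any algebraic expression in a solution of an autonomous Riccati, Bernoulli, Abel, Jacobi or Weierstrass equation has this property. So do the functions of the class $\W$, which consists of elliptic functions, rational functions of one exponential, and rational functions.

Kudryashov and Demina \cite{KD} proposed to choose the simplest equation by means of the polygon of the equation studied. They considered the class
\begin{equation}\label{source}
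\sum_{k=1}^{n}a_k\,y^{(k)}-C_0\,y+\frac{\alpha}{m+1}\,y^{m+1}=0,
\end{equation}
chose the equation $y'=Ay^{1+m/n}+By$, and obtained one family of solutions for each of the orders $n=2,3,4$. More solutions for particular orders were found later \cite{K08,ConteNg,RSK,KS}. To know that such a list is complete, one needs a bound on the degree of \eqref{simplest}.

The known bounds rest on the \emph{finiteness property}: only finitely many local series with a pole satisfy the equation. Eremenko \cite{Er} proved that an autonomous equation with this property and with one monomial of top degree has all its meromorphic solutions in $\W$. Demina \cite{Demina18,Demina20} developed a Puiseux series method that finds all equations \eqref{simplest} under a similar hypothesis. For second-order equations see also \cite{GG,Valls}.

For even $n$, however, the local series of \eqref{source} can contain an arbitrary coefficient, which may change from pole to pole. The usual remedy is to fix it by a first integral \cite{ELN,DK10,CMNW}. Equations that mix derivatives of even and odd orders in general have no such integral. The work \cite{ELN} and the recent papers \cite{ENZ,Marques} concern equations $F(y^{(n)},y)=0$, which contain no intermediate derivatives. Equations without the finiteness property are also the subject of \cite{Demina22}; we were unable to consult its text and do not compare our results with it.

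In this paper the obstacle is removed for all $n\ge3$. Theorem \ref{T:bound} bounds the degree of the simplest equations, and places all meromorphic solutions in $\W$, for a class much wider than \eqref{source}. Theorems \ref{T:onepole}--\ref{T:border} classify the algebraically invariant solutions of \eqref{source}. For odd $n$ the arguments follow the known scheme \cite{Er,Demina20}. To our knowledge, the results for even $n$ and the classification at arbitrary order are new.

Three earlier ideas are used. Local series impose linear conditions on the coefficients of a subequation \cite{MC}. Auxiliary functions built from local series can be shown to vanish by Nevanlinna theory \cite{HW,Meng}. Dimensions can be counted by pairs of leading exponents, as in the theory of Newton--Okounkov bodies \cite{KKh}. The new step is to compare two such counts in the presence of the arbitrary coefficient.

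Section 2 describes the method and proves the general bound. The class \eqref{source} is treated in section 3. Sections 4 and 5 deal with the generalized Kuramoto--Sivashinsky equation and the fifth-order evolution equation.

\section{Method applied}

Let $n\ge3$ and $m\ge1$ be integers. Put $D=d/dz$ and
\[
p=\frac nm,\qquad J=2p+n,\qquad K=(-1)^n(p)_n,
\]
where $(p)_n=p(p+1)\cdots(p+n-1)$. As in \cite{KD}, a monomial of degree $d$ containing $s$ differentiations is represented by the point $(-s,d)$. We call $dp+s$ its \emph{weight}. A differential polynomial is \emph{homogeneous} if all its monomials have the same weight. All coefficients are complex constants.

Consider the equation
\begin{equation}\label{general}
y^{(n)}+G(y,y',\ldots,y^{(n-1)})=K\,y^{m+1},
\end{equation}
where all monomials of the polynomial $G$ have weight less than $p+n$. This means that their points lie strictly below the edge of the polygon that joins $(-n,1)$ and $(0,m+1)$. In particular, they have $d\le m$ and $s\le n-1$. Any nonzero coefficient of $y^{m+1}$ can be made equal to $K$ by scaling $y$. Thus \eqref{general} includes \eqref{source} with any constant of integration, and all equations $P(D)y=Q(y)$ with $\deg P\ge3$, $\deg Q\ge2$.

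The method has four steps.

\textit{The first step.} Description of the local series given by the edge.

\textit{The second step.} Proof that a differential polynomial vanishing at all poles of a solution vanishes identically.

\textit{The third step.} A count of such polynomials, which bounds the number of poles.

\textit{The fourth step.} Recovery of the solution from its poles and zeros.

Let $g=\gcd(m,n)$ and $\nu=m/g$, so that $\nu$ is the denominator of $p$. All weights belong to $\Lambda=\nu^{-1}\Z$.

\begin{lemma}\label{L:series}
A Puiseux series at $z=0$ that satisfies \eqref{general} is either a Taylor series or has the form
\begin{equation}\label{series}
Y_{a,c}=a\,z^{-p}\sum_{j\in\Lambda,\ j\ge0}b_jz^j,\qquad b_0=1,\quad a^m=1.
\end{equation}
For odd $n$ the series is determined by $a$, and we put $c=0$. For even $n$ it is determined by $a$ and $c=b_J$, and $b_j$ is a polynomial in $c$ of degree at most $j/J$.
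\end{lemma}

\begin{proof}
Suppose that the series has no negative exponents, and let $s$ be its least noninteger exponent. Then $y^{(n)}$ contains $z^{s-n}$, while all noninteger exponents in the other terms are at least $s-n+1$. So no such $s$ exists.

Let $y\sim az^{-q}$ with $q>0$. If $q<p$, then $y^{(n)}$ is more singular than all other terms. If $q>p$, the same is true of $y^{m+1}$. Hence $q=p$ and $a^m=1$. The coefficient of $z^{j-p-n}$ in \eqref{general} now expresses $I(j)\,b_j$, where
\[
I(j)=f(j-p)-(-1)^n(p+1)_n,\qquad f(x)=x(x-1)\cdots(x-n+1),
\]
as a linear combination of products $b_{j_1}\cdots b_{j_d}$. In these products all $j_i<j$, and $j-\sum j_i$ is a nonnegative element of $\Lambda$.

On $[0,n-1]$ we have $|f|\le n!<(p+1)_n$, and $|f|$ is strictly monotone on each side of this segment. So the only real solutions of $|f(x)|=(p+1)_n$ are $x=-p-1$ and $x=p+n$. Therefore $I$ has no positive root for odd $n$, and has the single positive root $J$ for even $n$ (compare \cite{ELN}). The lemma follows by induction on $j$.
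\end{proof}

We define $Y_{a,c}$ by this recursion whether or not the compatibility condition at $j=J$ holds.

Let $y$ be an algebraically invariant solution, and let $X$ be the compact Riemann surface of the field $\C(y,y')$. Put $\omega=dy/y'$, so that $h'=dh/\omega$ for every function $h$ on $X$. Near a point where $\omega$ is regular, $z=\int\omega$ equals $t^\mu$ for a local parameter $t$, and $y$ is a Puiseux series in $z$. Since $y$ and $y'$ generate the field, this series determines the point, and $\mu$ is the least common denominator of its exponents.

Suppose that all these series have integer exponents. Then $\omega$ has no zeros. Since $\deg\omega\ge-2$ is even, either $X$ is a torus, or $X$ is a sphere and $\omega$ has two simple poles or one double pole. Consequently
\begin{equation}\label{flat}
X\setminus\{\text{poles of }\omega\}=\C/\Gamma,\qquad \omega=dz,
\end{equation}
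where $\Gamma$ is a lattice, an infinite cyclic group, or zero. In this case $y\in\W$. These remarks apply to any nonconstant function that satisfies an equation \eqref{simplest}.

By Lemma \ref{L:series}, at a pole of $y$ where $\omega$ is regular we have $\mu=\nu$, and the order of the pole is $p\nu=n/g$. Changing the choice of $t$ multiplies $a$ by all the $\nu$th roots of unity in turn. Fix a set $\mathcal A$ of $g$ roots of $a^m=1$ with distinct $\nu$th powers. Then each such pole carries exactly one series $Y_{a,c}$ with $a\in\mathcal A$. Denote the set of these series by $\Sigma$.

For a solution meromorphic in $\C$, let $\Sigma$ be the set of its Laurent series at the poles, each pole being shifted to the origin. If there is a pole, then $p$ is an integer and $g=m$.

\begin{lemma}\label{L:vanish}
Let $y$ be an algebraically invariant or a transcendental meromorphic solution of \eqref{general}. In the first case $y$ and all its derivatives are finite at the poles of $\omega$. In both cases $\Sigma$ is not empty. If $F$ is a differential polynomial and $F[Y]$ contains only positive powers of $z$ for every $Y\in\Sigma$, then $F[y]\equiv0$.
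\end{lemma}

\begin{proof}
Consider the first case. At a pole of $\omega$ the quotient $h'/h=(dh/h)/\omega$ is finite for every $h\ne0$, so all $y^{(i)}/y$ are finite. If $y$ had a pole there, $y^{m+1}$ would dominate the other terms of \eqref{general}. Thus all $y^{(i)}$ are finite there, and the poles of $y$ are the points described by $\Sigma$. By Lemma \ref{L:series}, $F[y]$ is finite at all other points. Under the hypothesis, $F[y]$ is holomorphic on $X$ and has a zero. Hence it vanishes.

In the second case we use the Nevanlinna functions $\mathrm m$, $\mathrm N$, $T$. Clunie's lemma \cite[Lemma 2.4.2]{Laine} states that if $y^mU[y]=V[y]$, where $U,V$ are differential polynomials and $\deg V\le m$, then $\mathrm m(r,U[y])=S(r,y)$. Here $S(r,y)=o(T(r,y))$ outside a set of finite measure. Hence $\mathrm m(r,y)=S(r,y)$, and $y$ has poles. By the lemma on the logarithmic derivative, $\mathrm m(r,F[y])=S(r,y)$. The function $F[y]$ is entire and vanishes at all poles of $y$. If it were not identically zero, we would get
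\[
T(r,y)=\mathrm N(r,y)+S(r,y)\le p\,\mathrm N(r,1/F[y])+S(r,y)=S(r,y),
\]
which is impossible.
\end{proof}

Let $n$ be even and let $F$ be homogeneous of weight $w$. By Lemma \ref{L:series}, every term $c^kz^s$ of $F[Y_{a,c}]$ has $s\ge kJ-w$. Write the sum of the terms with $s=kJ-w$ as $z^{-w}\Phi_a(F)$, where $\Phi_a(F)$ is a power series in $\xi=cz^J$. The map $\Phi_a$ is multiplicative, and passing from $F$ to $F'$ multiplies the coefficient of $\xi^k$ by $kJ-w$.

\begin{lemma}\label{L:top}
Let $F_w$ be the part of highest weight $w$ of a differential polynomial $F$. If $F[Y_{a,c}]=0$ for $k+1$ values of $c$, then the coefficient of $\xi^k$ in $\Phi_a(F_w)$ is zero.
\end{lemma}

\begin{proof}
The coefficient of $z^{kJ-w}$ in $F[Y_{a,c}]$ is a polynomial in $c$ of degree at most $k$, so it vanishes identically. Its coefficient of $c^k$ is the number in question.
\end{proof}

The third step is based on the polynomial
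\begin{equation}\label{B}
B=y\,y''-\frac{p+1}{p}\,y'^2,\qquad \Phi_a(B)=a^2J(J+1)\,\xi+O(\xi^2).
\end{equation}
The second formula is obtained by substituting $y=az^{-p}(1+cz^J)$. The weight of $B$ is $2p+2$, which is less than $J$ precisely when $n>2$.

\begin{theorem}\label{T:bound}
For every algebraically invariant solution of \eqref{general}, the degree of \eqref{simplest} in $y'$ is at most $n$ if $n$ is odd, and at most
\[
\frac{n(3n-2)}{n-2}\le 5n
\]
if $n$ is even. Every solution of \eqref{general} meromorphic in $\C$ belongs to $\W$.
\end{theorem}

\begin{proof}
Let $y$ be as in Lemma \ref{L:vanish}. Let $N_a\le\infty$ be the number of series $Y_{a,c}$ in $\Sigma$ with a given $a\in\mathcal A$, and put $N=\sum N_a$. For odd $n$ we have $N\le g$. Let $n$ be even.

Take $w\in\Lambda$ with $w\ge n$. The integers $d\in[1,m]$ with $w-dp\in\Z$ form a progression of $g$ terms with difference $\nu$. For each of them the monomial $y^{d-1}y^{(w-dp)}$ has weight $w$. The constant term of its image under $\Phi_a$ is $a^d$ times a nonzero factor independent of $a$. The numbers $a^\nu$, $a\in\mathcal A$, are distinct. By the Vandermonde determinant there are combinations $H_{a,w}$ of these monomials such that $\Phi_{a'}(H_{a,w})$ has constant term $1$ for $a'=a$ and $0$ for the other $a'\in\mathcal A$.

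Fix $L\in\Lambda$ and consider the polynomials
\begin{equation}\label{basis}
B^kH_{a,w},\qquad a\in\mathcal A,\quad 0\le k<N_a,\quad n\le w\le L-k(2p+2).
\end{equation}
No nontrivial combination of them vanishes on all series of $\Sigma$. Indeed, among its terms of highest weight choose a term $B^kH_{a,w}$ with the least $k$. By \eqref{B}, it is the only one of these terms that contributes to the coefficient of $\xi^k$ under $\Phi_a$. Since $k<N_a$, Lemma \ref{L:top} applies.

On the other hand, let $F$ have weight at most $L$. The coefficient of $z^{-w}$ in $F[Y_{a,c}]$ is a polynomial in $c$ of degree at most $(L-w)/J$. To make it vanish at $N_a$ given values of $c$, it suffices to impose one linear condition on $F$ for each $k<N_a$ with $kJ\le L-w$. If these conditions hold for all $a$ and all $w\ge0$, then $F$ vanishes on $\Sigma$ by Lemma \ref{L:vanish}. So there are at least as many conditions as polynomials \eqref{basis}:
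\begin{equation}\label{count}
\begin{split}
&\sum_a\sum_{k<N_a}\#\{w\in\Lambda:\ n\le w\le L-k(2p+2)\}\\
&\qquad\le\sum_a\sum_{k<N_a}\#\{w\in\Lambda:\ 0\le w\le L-kJ\}.
\end{split}
\end{equation}

Suppose that exactly $\rho$ of the numbers $N_a$ are infinite. As $L\to\infty$, the two sides of \eqref{count} are
\[
\frac{\rho\,\nu L^2}{2(2p+2)}+O(L)\qquad\text{and}\qquad\frac{\rho\,\nu L^2}{2J}+O(L).
\]
Since $J>2p+2$, we get $\rho=0$. For large $L$, inequality \eqref{count} now becomes $\sum_a\sum_{k<N_a}\bigl(k(n-2)-n\bigr)\le0$, that is,
\[
(n-2)\sum_aN_a(N_a-1)\le2nN.
\]
Together with $\sum N_a^2\ge N^2/g$ this gives $N\le g(3n-2)/(n-2)$.

The degree of \eqref{simplest} in $y'$ equals the number of poles of $y$ on $X$ counted with multiplicity, which is $Nn/g$. This proves the first statement.

Let $y$ be transcendental and meromorphic. A polynomial in $y,y'$ of degree at most $M$ has $(M+1)(M+2)/2$ coefficients. Its vanishing at all poles imposes at most $N((p+1)M+1)$ linear conditions. Taking $M$ large and using Lemma \ref{L:vanish}, we see that $y$ is algebraically invariant. Since $p$ is an integer, \eqref{flat} holds and $y\in\W$.
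\end{proof}

The condition $n\ge3$ is necessary for the second statement. The equation $y''-5y'+6y=6y^2$ has the meromorphic solution $e^{2z}\wp(e^z;0,1)$, which is not in $\W$ \cite{AZ}.

\section{Exact solutions of the equations with power nonlinearity}

After scaling, equation \eqref{source} takes the form
\begin{equation}\label{power}
P(D)\,y=K\,y^{m+1},
\end{equation}
where $P$ is a monic polynomial of degree $n\ge3$. Put $v=y^m$. Solutions are described up to a shift of $z$ and the choice of the root $y=v^{1/m}$. For this class the count can be made sharp.

\begin{theorem}\label{T:onepole}
Let $m$ be a positive integer, and let $y$ be an algebraically invariant solution of \eqref{power}, for instance a nonconstant meromorphic one. Then its simplest equation has degree at most $n$ in $y'$, and $v$ has one of the following forms, where $R$ is a polynomial:

\textup{(a)} $v=z^{-n}R(z)^m$, where $m\deg R\le n$;

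\textup{(b)} $v=\zeta^lR(\zeta)^m(\zeta-1)^{-n}$, where $\zeta=e^{m\kappa z}$, $\kappa\ne0$, $l\ge0$ is an integer, and $l+m\deg R\le n$;

\textup{(c)} $m$ divides $n$, and $v$ is an elliptic function with one pole per period, all of whose zeros have multiplicities divisible by $m$.

\noindent In each case $v\sim z^{-n}$ as $z\to0$.
\end{theorem}

\begin{proof}
Equation \eqref{power} is invariant under $y\mapsto ay$ with $a^m=1$. Hence $Y_{a,c}=aY_c$, where $Y_c=Y_{1,c}$. Let $\mathcal C$ be the set of values of $c$ that occur at the poles of $y$, for all choices of $t=z^{1/\nu}$. Let $X_v$ be the Riemann surface of $\C(v,v')$. It is covered by $X$, and $\omega=dv/v'$ is defined on it.

We claim that $|\mathcal C|=1$. This is clear for odd $n$, so let $n$ be even.

Call a differential polynomial \emph{admissible} if the degrees of all its monomials are congruent to $2$ modulo $m$. Then its weights lie in $2p+\Z$, and $F[aY_c]=a^2F[Y_c]$. The weights of the terms of \eqref{power} differ by integers. So the recursion shows that $Y_c$ contains only terms $c^kz^{kJ+i-p}$ with integers $k,i\ge0$.

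Let $F$ be admissible of weight at most $L$. Then $F[Y_c]$ consists of terms $c^kz^{kJ-w}$ with $w\in2p+\Z$, $w\le L$. The terms with nonpositive exponent correspond to the set
\[
T_L=\{(w,k):\ w\in2p+\Z,\ k\ge0,\ kJ\le w\le L\}.
\]
Say that $(w,k)$ is \emph{attained} if $\Phi_1(F)$ has order exactly $k$ in $\xi$ for some admissible homogeneous $F$ of weight $w$. Choose one such $F$ for each attained pair with $w\le L$ and $k<|\mathcal C|$. By Lemma \ref{L:top}, no nontrivial combination of them vanishes on all $Y_c$, $c\in\mathcal C$. Therefore Lemma \ref{L:vanish} gives
\begin{equation}\label{count2}
\#\{\text{attained }(w,k):\ w\le L,\ k<|\mathcal C|\}\le|T_L|.
\end{equation}
The following pairs with $w\in2p+\Z$ are attained.
\[
\begin{array}{c|l|l}
k&\text{weights}&\text{polynomials}\\ \hline
0&w\ge2p&y\,y^{(i)}\\
0&w=0,\ \text{if }m\le2&1\\
0&w\ge p,\ \text{if }m=1&y^{(i)}\\
1&2p+2\le w\le J&D^iB,\quad 0\le i\le n-2\\
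1&w\ge J+2&y^{m-1}y^{(i)}B
\end{array}
\]
In the fourth row the coefficient of $\xi$ is $J(J+1)(n-2)(n-3)\cdots(n-1-i)\ne0$.

\textit{The case $2p<n-2$.} Take $L=J-1$. Then $|T_L|=n+\lfloor2p\rfloor\le2n-3$. The first and fourth rows give $n+(n-2)$ pairs with $w\le L$. So $|\mathcal C|\ge2$ contradicts \eqref{count2}.

\textit{The remaining cases: $|\mathcal C|\le2$.} If $2p\ge n-2$, then either $m\le2$, or $(n,m)$ is one of $(4,3)$, $(4,4)$, $(6,3)$. Suppose that $|\mathcal C|\ge3$. Take $L=4p+6$ if $m\le2$, and $L=J+5$ otherwise. In all cases $J<L<2J$, so $T_L$ contains only pairs with $k\le1$. The table gives $n-2$ pairs $(w,1)$ with $w<J$, and they lie outside $T_L$.

If $m\le2$, the table misses $n$ pairs of $T_L$, namely $(J+1,1)$ and $(w,0)$ with $1\le w\le n-1$. The polynomials $B^2$, $(B^2)'$, $(B^2)''$ give three more pairs with $k=2$ and $w\le L$.

In the other three cases the table misses $n-1$ pairs of $T_L$, namely $(J+1,1)$ and $\lfloor2p\rfloor=n-2$ pairs $(w,0)$. The polynomials $y^{m-2}B^2$ and $y^{m-3}y'B^2$ give the pairs $(J+4,2)$ and $(J+5,2)$.

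Either way, the left side of \eqref{count2} is at least $|T_L|+1$. Hence $|\mathcal C|\le2$.

\textit{The remaining cases: $|\mathcal C|\ne2$.} For $(n,m)=(4,3)$ we have $z^J=t^{20}$, so $\mathcal C$ is invariant under multiplication by cube roots of unity. Thus $\mathcal C=\{0\}$.

In the other cases $p$ is an integer. Then $y$ is meromorphic in $\C$, and \eqref{flat} holds for $X_v$ with some group $\Gamma$. If $|\mathcal C|=2$, then $v$ has exactly two poles on $\C/\Gamma$, say $0$ and $\tau$. Choose $a$ with $a^m=1$ so that the leading terms cancel at $z=0$ in
\[
h(z)=a\,y(z+\tau)-y(z).
\]
Then $h$ has a zero of order exactly $J-p=p+n$ at $0$. A shift by an element of $\Gamma$ multiplies both terms of $h$ by the same $m$th root of unity, and $h$ is bounded near the poles of $\omega$. So $h^m$ is a function on $X_v$. It has a zero of order $(m+1)n$. Its only possible poles are $\pm\tau$, of order at most $n$ each.

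It follows that $m=1$, that $\tau\ne-\tau$ on $\C/\Gamma$, and that $h$ has no other zeros. But for $m=1$ the function $h$ vanishes at the poles of $\omega$. Thus $\omega$ has no poles, $\Gamma$ is a lattice, and
\[
h=\mathrm{const}\cdot(\wp(z)-\wp(\tau))^{-n}.
\]
This function is even. However, $h\sim-(z-\tau)^{-n}$ at $\tau$ and $h\sim(z+\tau)^{-n}$ at $-\tau$, which is impossible for an even function when $n$ is even. The claim is proved.

Now all $N_a\le1$, which gives the bound on the degree. The expansion $Y_c^m$ of $v$ does not depend on the pole or on the choice of $t$. Hence it has integer exponents, \eqref{flat} holds for $X_v$, and $v$ has a single pole on $X_v$, of order $n$. By Lemma \ref{L:series}, the zeros of $v$ on $\C/\Gamma$ have multiplicities divisible by $m$. The three types of $\Gamma$ give the forms (a), (b), (c).
\end{proof}

As in \cite{KD}, the exponent in \eqref{power} need not be an integer. For real $m>0$ we call $y$ algebraically invariant if $v$ is nonconstant and satisfies an equation of the form \eqref{simplest}. For rational $m$ this agrees with the previous definition.

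\begin{theorem}\label{T:list}
Let $m>n$ be real, or let $m>0$ be irrational. Equation \eqref{power} has an algebraically invariant solution if and only if
\begin{equation}\label{roots}
P(\lambda)=\prod_{i=0}^{l-1}\bigl(\lambda-(l+im)\kappa\bigr)\prod_{i=0}^{n-l-1}\bigl(\lambda+(n-l+im)\kappa\bigr)
\end{equation}
for some $\kappa\in\C$ and $l\in\{0,1,\ldots,n\}$. All such solutions are given by
\begin{equation}\label{family}
y^m=\frac{(m\kappa)^n\,e^{lm\kappa z}}{(e^{m\kappa z}-1)^n},
\end{equation}
which is read as $y^m=z^{-n}$ when $\kappa=0$. Formulas \eqref{roots}, \eqref{family} give a solution for every $m>0$.
\end{theorem}

\begin{proof}
Let $\kappa\ne0$ and $\zeta=e^{m\kappa z}$. The function $y$ in \eqref{family} is a constant multiple of
\[
y_0=\zeta^{l/m}(1-\zeta)^{-p}=\sum_{j\ge0}\frac{(p)_j}{j!}\,e^{(l+jm)\kappa z},\qquad|\zeta|<1.
\]
For the polynomial \eqref{roots} we have
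\[
P((l+jm)\kappa)=(m\kappa)^n\,j(j-1)\cdots(j-l+1)\,(p+j)_{n-l}.
\]
Therefore
\[
P(D)y_0=(m\kappa)^n(p)_n\sum_{j\ge l}\frac{(p+n)_{j-l}}{(j-l)!}\,\zeta^{j+l/m}=K\,\frac{(m\kappa)^n\zeta^l}{(\zeta-1)^n}\,y_0,
\]
which is \eqref{power}. The case $\kappa=0$ is immediate. The derivatives of $y$ have different orders at $z=0$, so $y$ determines $P$. It remains to show that there are no other solutions.

For integer $m>n$ this follows from Theorem \ref{T:onepole}, since $R$ is constant and the form (c) is impossible.

Let $m$ be noninteger. The functions $y_i=y^{(i)}/y$ are meromorphic on $X_v$, because $y_1=v'/(mv)$ and $y_{i+1}=y_i'+y_1y_i$. Equation \eqref{power} expresses $Kv$ as $y_n$ plus a linear combination of $1,y_1,\ldots,y_{n-1}$. At a pole of $\omega$ all $y_i$ are finite, and hence so is $v$.

At any other point, $y$ is $z^s$ times a Puiseux series that starts with a nonzero constant, and $ms$ is rational. The equation gives
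\[
Kv=s(s-1)\cdots(s-n+1)\,z^{-n}+o(z^{-n}).
\]
So there are three possibilities.

If $s=0$, then $y$ is a Taylor series, by the argument of Lemma \ref{L:series}.

If $s\in\{1,\ldots,n-1\}$, then $m$ is rational. The right side of \eqref{power} tends to zero, so any noninteger exponent of $y$ exceeds $n$. Hence $y,\ldots,y^{(n)}$ are finite.

If $s=-p$, the recursion of Lemma \ref{L:series} applies, with $y^{m+1}$ expanded by the binomial series. Thus $y$ is a constant multiple of $Y_c$, and $v=z^{-n}(z^pY_c)^m$.

For odd $n$, and for irrational $m$, the polynomial $I$ has no positive rational root. So the expansion of $v$ at a pole is unique. For even $n$ and rational $m>n$ we have $2p<n-2$. The corresponding case in the proof of Theorem \ref{T:onepole} used only quadratic forms in $y,\ldots,y^{(n-1)}$. On the Riemann surface of $\C(v,v',y)$ these forms are finite away from the poles of $v$. Hence the conclusion of Lemma \ref{L:vanish} holds for them, and the same count gives $|\mathcal C|=1$.

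In all cases $v$ has one pole on $X_v$, its expansion there has integer exponents, and the degree of $v$ is $n$. A point with $s\ge1$ could occur only for rational $m>n$. It would be a zero of $v$ of order at least $ms>n$, so there is no such point. Thus \eqref{flat} holds, and $v$ has one pole and no zeros on $\C/\Gamma$. This excludes a lattice and gives \eqref{family}.
\end{proof}

The pairs $(l,\kappa)$ and $(n-l,-\kappa)$ give the same solution, so there are $\lfloor n/2\rfloor+1$ families. Eliminating the exponential from \eqref{family}, we obtain
\begin{equation}\label{sub}
(y'-l\kappa y)^l\,\bigl(y'+(n-l)\kappa y\bigr)^{n-l}=(-p)^n\,y^{n+m}.
\end{equation}
For $l=n$ this is the Bernoulli equation of \cite{KD}. For real $\kappa\ne0$, the shift of $z$ by $\pi i/(m\kappa)$ turns \eqref{family} into a kink if $l=0$ or $l=n$, and into a pulse otherwise.

The next theorem shows that the condition $m>n$ is sharp.

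\begin{theorem}\label{T:border}
For $m=n$ and $m=n-1$, the algebraically invariant solutions of the equations \eqref{power} are \eqref{family} and the following functions. Each of them solves \eqref{power} for exactly one $P$.

\textup{(i)} For $m=n$, the nonconstant solutions of $y'=-(y-r_1)(y-r_2)$, where $r_1\ne r_2$ and $r_1^n=r_2^n$.

\textup{(ii)} For $m=n$, the functions $y=v^{1/n}$, where $v\sim z^{-n}$ is elliptic with divisor $n[z_1]-n[0]$. Here $\Gamma$ is any lattice, $nz_1\in\Gamma$, and $z_1\notin\Gamma$.

\textup{(iii)} For $m=n-1$, the functions
\begin{equation}\label{phi}
y=(-m)^{p}\,(\varphi^n+b\,\varphi),\qquad \varphi^m=\frac{\kappa}{1-e^{m\kappa z}},\qquad\kappa\ne0,
\end{equation}
where $b$ satisfies $S(-\kappa-b)=0$ and
\[
S(\lambda)=\sum_{j=0}^n\binom nj b^{\,n-j}\prod_{i=0}^{j}\Bigl(\kappa+\frac{\lambda}{1+im}\Bigr).
\]
Here $P$ is the monic multiple of $S(\lambda)/(\lambda+\kappa+b)$.
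\end{theorem}

\begin{proof}
The forms (a) and (b) with constant $R$ give \eqref{family}. It remains to consider $\deg R=1$ and the form (c).

Let $m=n$ and $\deg R=1$. Then $l=0$, and the branch $y\sim1/z$ satisfies $y'=-q(y)$ with a monic quadratic $q$. The derivatives $y',\ldots,y^{(n)}$ form a basis of the polynomials in $y$ of degree at most $n+1$ that are divisible by $q$. So $y$ solves an equation \eqref{power} if and only if $q$ divides $y(y^n-\gamma)$ for some constant $\gamma$. If $q(0)=0$ we return to \eqref{family}. Otherwise we get (i).

For $m=n$ the form (c) is (ii), by Abel's theorem. Conversely, take a function (ii). The periods multiply $y$, its derivatives and $y^{n+1}$ by the same roots of unity. These are not all equal to $1$, since $y$ has one simple pole per period. Choose $P$ so that $P(D)y-Ky^{n+1}$ is regular at $0$. This difference is entire and bounded, and it has a multiplier different from $1$. Hence it is zero.

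Let $m=n-1$. Then $m$ does not divide $n$, so (c) is impossible. In (b) with $\deg R=1$ we have $l\le1$, and replacing $\kappa$ by $-\kappa$ if necessary we may take $l=0$. Thus both (a) and (b) can be written as $y=(-m)^p(\varphi^n+b\varphi)$ with $\varphi'=\varphi^n-\kappa\varphi$, where $\kappa=0$ corresponds to (a). From
\[
\varphi^{1+(i+1)m}=\Bigl(\kappa+\frac{D}{1+im}\Bigr)\varphi^{1+im}
\]
we get $\varphi^n+b\varphi=(D+\kappa+b)\varphi$ and $(\varphi^n+b\varphi)^n=S(D)\varphi$. The derivatives of $\varphi$ are linearly independent. So $P$ exists if and only if $\lambda+\kappa+b$ divides $S(\lambda)$.

For $\kappa=0$ this condition reads
\[
b^{\,n+1}\sum_{j=0}^n(-1)^j\binom nj\prod_{i=1}^j\frac1{1+im}=0.
\]
The first two terms of the sum cancel. The others alternate in sign and strictly decrease in modulus. Hence $b=0$, which is \eqref{family}.
\end{proof}

\section{Exact solutions of the generalized Kuramoto--Sivashinsky equation}

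Consider the equation
\[
u_t+\alpha u^mu_x+u_{xx}+\sigma u_{xxx}+u_{xxxx}=0,\qquad\alpha\ne0.
\]
We put $u=y(z)$, $z=x-C_0t$, and take the constant of integration to be zero, as in \cite{KD}. This gives
\begin{equation}\label{KS}
y'''+\sigma y''+y'-C_0y+\frac{\alpha}{m+1}\,y^{m+1}=0.
\end{equation}

\begin{theorem}\label{T:KS}
Let $m=2$, or $m\ge3$, or let $m>0$ be irrational. Equation \eqref{KS} has an algebraically invariant solution if and only if either $m=3$ and $\sigma^2=12$, or one row of the following table holds for some $\kappa$.
\[
\begin{array}{c|c|c|c}
m&\kappa^{-2}&\sigma/\kappa&C_0/\kappa^3\\ \hline
\text{any}&2m^2+18m+27&-3(m+3)&3(m+3)(2m+3)\\
\text{any}&m&-(m+3)&-2(m+2)\\
2&374&-45&-420\\
2&11/5&-1&-21/5
\end{array}
\]
\end{theorem}

\begin{proof}
Here $P=\lambda^3+\sigma\lambda^2+\lambda-C_0$. The first two rows are \eqref{roots} with $l=3$ and $l=2$. By Theorem \ref{T:list}, only $m=2$ and $m=3$ need further study.

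For $m=2$, Theorem \ref{T:border}(iii) gives
\[
b\,(b+\kappa)(b+3\kappa)(5b+4\kappa)=0.
\]
The roots $b=0$ and $b=-\kappa$ lead to \eqref{family}. The other two give
\[
P=(\lambda+\kappa)(\lambda^2-46\kappa\lambda+420\kappa^2),\qquad
P=(\lambda+\kappa)\bigl(\lambda^2-2\kappa\lambda+\tfrac{21}5\kappa^2\bigr).
\]
These are the last two rows.

For $m=3$, the residue theorem shows that $y^3\,dz$ has zero residue at the pole of $y$ in both cases (i) and (ii). In the normalization \eqref{power},
\[
y=\frac1z-\frac\sigma{12}+\frac{4-\sigma^2}{96}\,z+\ldots,
\]
and this residue equals $(12-\sigma^2)/96$. Hence $\sigma^2=12$.

Conversely, the system $y'=\eta^2-\theta y$, $\eta'=y^2+\theta\eta$ has the invariant curves $\eta^3-y^3-3\theta y\eta=\gamma$. On such a curve
\[
(D-5\theta)(D-2\theta)(D+\theta)\,y=6y^4+4\gamma y.
\]
For $3\theta^2=1$ this is \eqref{KS} up to a scaling of $y$, with $\sigma=-6\theta$ and arbitrary $C_0=4\gamma-10\theta^3$.
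\end{proof}

The first row is the solution of \cite{KD}. The other cases are recorded in \cite{K08}; for $m=3$ see also \cite{ConteNg}. Theorem \ref{T:KS} shows that no simplest equation, of whatever degree, adds to this list. The case $m=1$ was treated in \cite{Er,Demina20}.

\section{Exact solutions of the fifth-order nonlinear evolution equation}

The same reduction of the equation
\[
u_t-\alpha u^mu_x+\sigma u_{xx}+\delta u_{xxx}+\beta u_{xxxx}+u_{xxxxx}=0,\qquad\alpha\ne0,
\]
leads to
\begin{equation}\label{fifth}
y''''+\beta y'''+\delta y''+\sigma y'-C_0y-\frac{\alpha}{m+1}\,y^{m+1}=0.
\end{equation}
The order is now even, so the finiteness property can fail. Still, by Theorem \ref{T:bound}, for positive integer $m$ all meromorphic solutions belong to $\W$. This remains true when a constant of integration is added.

\begin{theorem}\label{T:fifth}
Let $m>4$, or let $m>0$ be irrational. Equation \eqref{fifth} has an algebraically invariant solution if and only if, for some $\kappa$, one of the following sets of relations holds:
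\begin{align*}
l=4:\quad&\beta=-2(3m+8)\kappa,\qquad \delta=(11m^2+72m+96)\kappa^2,\\
&\sigma=-2(3m+8)(m^2+12m+16)\kappa^3,\\
&C_0=-8(m+2)(m+4)(3m+4)\kappa^4;\\[1mm]
l=3:\quad&\beta=-(3m+8)\kappa,\qquad \delta=(2m^2+15m+18)\kappa^2,\\
&\sigma=-m(4m+9)\kappa^3,\qquad C_0=3(m+3)(2m+3)\kappa^4;\\[1mm]
l=2:\quad&\beta=\sigma=0,\qquad\delta=-(m^2+4m+8)\kappa^2,\qquad C_0=-4(m+2)^2\kappa^4.
\end{align*}
For $\kappa\ne0$ the solutions are
\begin{equation}\label{fifthsol}
y^m=\frac{8(m+1)(m+2)(m+4)(3m+4)\,\kappa^4}{\alpha}\,\frac{\zeta^l}{(\zeta-1)^4},
\end{equation}
where $\zeta=C_1e^{m\kappa z}$ and $C_1\ne0$. For $\kappa=0$, $y^m$ is a multiple of $(z-z_0)^{-4}$.

For $m=3$ the only further solutions are, up to scaling, the functions \eqref{phi} with $b=-4\kappa$ or $27b^2+43b\kappa+18\kappa^2=0$. For $m=4$ they are the functions \textup{(i)} and \textup{(ii)} of Theorem \ref{T:border}.
\end{theorem}

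\begin{proof}
We expand \eqref{roots} for $n=4$ and $l=4,3,2$, and apply Theorems \ref{T:list} and \ref{T:border}. For $m=3$ we have
\[
3640\,S(-\kappa-b)=-27\,b\,(b+\kappa)(b+4\kappa)(27b^2+43b\kappa+18\kappa^2),
\]
and the roots $b=0$, $b=-\kappa$ lead to \eqref{family}.
\end{proof}

The case $l=4$ is the solution of \cite{KD}. For real $\kappa$ and $C_1<0$, the case $l=2$ is the familiar pulse proportional to $\cosh^{-4/m}(m\kappa(z-z_0)/2)$, and $l=3$ is an asymmetric pulse. For $m=3$ the root $b=-4\kappa$ gives the kink
\[
y=\Bigl(\frac{14560}{\alpha}\Bigr)^{1/3}(\varphi^4-4\kappa\varphi),\qquad \varphi=\Bigl(\frac{\kappa}{1+e^{3\kappa z}}\Bigr)^{1/3},
\]
with $\beta=-170\kappa$, $\delta=7839\kappa^2$, $\sigma=-90270\kappa^3$, and $C_0=98280\kappa^4$.

\section{Conclusion}

For the equations \eqref{general} of order $n\ge3$, one edge of the polygon controls all first-order simplest equations. Their degree in $y'$ is at most $5n$, and all meromorphic solutions are elliptic or degenerate elliptic, even when the local series contain an arbitrary coefficient. For the class \eqref{source} with positive integer $m$, the degree is at most $n$ and $y^m$ has one pole per period. If $m>n$, algebraically invariant solutions exist exactly when the roots of $P$ form the two progressions \eqref{roots}. The Bernoulli solutions of \cite{KD} form one of these $\lfloor n/2\rfloor+1$ families.

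Some cases are not settled here. For integer $m\le n-2$, Theorem \ref{T:onepole} reduces the problem to finitely many algebraic systems, which we have not solved. Negative $m$, noninteger rational $m<n$, and simplest equations of higher order are not covered.

\end{document}
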